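# On the validity of the one-mode approximation for Schrödinger equations with concentrated nonlinearities

Claude

*Autonomous unpublished manuscript*

## Abstract

Jona-Lasinio, Presilla and Sjöstrand argued that the self-interacting charge deposited by a wave packet inside a double barrier obeys an ordinary differential equation for one resonant amplitude. We prove this reduction in the limit of thick barriers, uniformly for all times and for all resonant Gaussian packets that are long compared with the barriers. We also find its range of validity. The equation gives the charge with vanishing relative error if and only if the nonlinear shift of the resonance tends to zero, however large this shift may be compared with the resonance width. For shifts of order one we prove a nonlinear adiabatic theorem and obtain an explicit correction. Finally we show that the charge oscillations exist, and that they keep a finite relative size only when the shift is comparable with the energy spread of the packet.

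## I. INTRODUCTION

In Ref. [1] Jona-Lasinio, Presilla and Sjöstrand proposed a drastic simplification of the nonlinear Schrödinger equation introduced in [2] for resonant tunneling with charge accumulation. Keeping only the resonant state between the barriers, they obtained an ordinary differential equation for its amplitude. Their derivation was informal, concerned a finite time interval and was tested numerically. They expected it to be justifiable for thick barriers and wide packets if the nonlinearity is not too large.

Here we prove that this is so, for all times, and determine how large the nonlinearity may be. Three energies compete: the half width $\gamma$ of the resonance, the energy spread $\nu$ of the packet, and the shift $s_*$ which the peak of the packet would produce in a stationary situation. The one-mode equation is asymptotically exact precisely when $s_*\to0$ on the scale of the barrier height. In this limit no bound on the ratios of the three energies is needed, although $\gamma$ is exponentially small. When $s_*$ is of order one the equation gives the wrong charge, but an explicit change of variable repairs it.

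In units $\hbar=2m=1$ the model is

$$i\partial_tu=\big(H+\alpha Q\,\chi\big)u,\qquad H=-\partial_x^2+V_0\,1_{\ell<|x|<\ell+L},\qquad Q(t)=\int_{-\ell}^{\ell}|u(x,t)|^2dx, \tag{1}$$

where $\chi=1_{[-\ell,\ell]}$ and $\alpha>0$. The well acts as a capacitor whose potential rises with the trapped charge $Q$.

We now comment on earlier work. The heuristic theory was extended to systems fed by reservoirs in [3], and formal one-mode equations are also used for condensates crossing a double barrier [4]. Rigorous adiabatic theorems for resonances are proved in [5–7]. The closest, by Hitrik, Mantile and Sjöstrand [7], is motivated by the present problem. These theorems are linear, the time dependence of the potential being prescribed. Nonlinear reductions to resonant modes have been proved for stationary problems [8,9]. The nonlinear adiabatic theorems [10–12] follow normalizable states, and not a resonance fed by an incident wave. We know of no earlier proof of the time-dependent nonlinear reduction.

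The main obstacle is that a Gronwall estimate over one lifetime loses a factor $\exp(Cs_*/\gamma)$. We avoid this with two classical tools: Popov's multiplier [13], which has been applied to a Markovian model of a Kerr cavity in [14], and the relative energy of a convex functional [15]. An energy estimate around the reference state is also used in [12]. The new observation is that the exact Green function of the well satisfies Popov's frequency inequality, up to a harmless defect, because the transparency of a barrier increases with the energy.

## II. THE ONE-MODE APPROXIMATION

Replacing $u$ by $\sqrt\alpha\,u$ we set $\alpha=1$, so that $Q$ is also the shift of the bottom of the well. We fix $V_0$ and $\ell$ with $\sqrt{V_0}\,\ell<\pi/2$, which gives a single level as in [1], and we take $L$ large.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product, antilinear on the left, and the norm of $L^2(-\ell,\ell)$. The norm of $L^p$ in time is $\|\cdot\|_p$, and $\langle t\rangle=(1+t^2)^{1/2}$. Constants depend only on $V_0$, $\ell$, a cutoff $\theta$ and a number $K\ge1$, both introduced below. The sign $\asymp$ denotes two-sided bounds with such constants.

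### A. The resonance

With $k=\sqrt E$, $\operatorname{Im}k\ge0$, and $\kappa=\sqrt{V_0-E}$, put

$$P=\cosh\kappa L-i\frac k\kappa\sinh\kappa L,\qquad m=\frac{\kappa\sinh\kappa L-ik\cosh\kappa L}{P},\qquad \tau=-\frac{2ik}{P}. \tag{2}$$

A solution $f$ at energy $E$ is outgoing exactly when $f'(\pm\ell)=\mp mf(\pm\ell)$. Let

$$\varphi_E(x)=\frac{\cos kx}{\sqrt2\cos k\ell},\qquad d(E)=m(E)-k\tan k\ell .$$

As $L\to\infty$, $d$ tends to $\kappa-k\tan k\ell$, which has a single zero $E_\infty$ below $V_0$. Let $E_0=k_0^2$ be the nearby zero of $\operatorname{Re}d$, and set

$$h=-\operatorname{Re}d'(E_0),\qquad \gamma=-h^{-1}\operatorname{Im}d(E_0),\qquad \phi=h^{-1/2}\varphi_{E_0},\qquad q=\|\phi\|^2 . \tag{3}$$

To leading order $E_0$, $2\gamma$ and $\phi$ are the energy, width and resonant state of [1], and $q$ equals both $q$ and $E_R'(0)$ there. The numbers $h$ and $q$ have positive limits. From now on $\tau$ without argument means $\tau(E_0)$, so that $|\tau|^2\asymp\gamma\asymp e^{-2\sqrt{V_0-E_0}\,L}$.

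### B. The driving term

Following [1], we fill the well: $\tilde H=H+V_0\chi$. Let $\tilde u=e^{-it\tilde H}u_0$ with $u_0\in H^2(\mathbb R)$ describe the incoming packet. We study the solution $u$ of (1) which is asymptotic to $\tilde u$ as $t\to-\infty$; it is constructed in Sec. III. Put

$$\psi=e^{iE_0t}\chi u,\qquad \mu=e^{iE_0t}\chi\tilde u,\qquad F=V_0(\phi,\mu).$$

The one-mode approximation, in the simplified form given by Eqs. (34) and (38) of [1], is $\psi\simeq z\phi$ with

$$i\dot z=(q^2|z|^2-i\gamma)z-F(t),\qquad z(-\infty)=0 . \tag{4}$$

Let $\tilde e(E)$ be the scattering state of $\tilde H$ with incident wave $e^{ik(x+\ell+L)}$. By the *Gaussian packet* of height $\beta$ and width $\sigma$ we mean

$$\tilde u(t)=\frac{\beta\sigma}{\sqrt{2\pi}}\int_0^\infty e^{-\sigma^2(k-k_0)^2/2}\,\theta(k^2-E_0)\,e^{-ik^2t}\,\tilde e(k^2)\,dk .$$

Here $\theta$ is a fixed smooth cutoff with small support, equal to $1$ near $0$. It only removes tails of relative size $e^{-c\sigma^2}$. We put

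$$\nu=2k_0/\sigma,\qquad A(t)=\beta e^{-\nu^2t^2/2}.$$

Let $e_s$ be the restriction to the well of the scattering state of $H+s\chi$ at energy $E_0$, with the same incident wave. Appendix B shows that, for $L\nu\le1$,

$$\mu=Ae_{V_0}+\mu_1,\qquad \|\mu_1\|+\nu^{-1}\|\dot\mu_1\|\le CL\nu\,|\tau|\beta\,\langle\nu t\rangle^{-3}, \tag{5}$$

and $\|e_{V_0}\|\le C|\tau|$. We write $F_0=V_0A\,(\phi,e_{V_0})$ for the Gaussian part of $F$.

### C. The stationary states

If the incident amplitude is frozen at the value $A(t)$, Eq. (1) has a unique stationary scattering state at energy $E_0$ (Appendix B). In the well it is

$$a(t)=A(t)\,e_s,\qquad s=\|a(t)\|^2 .$$

We put $s_*=\|a(0)\|^2$. The corresponding fixed point $z_c(t)$ of the one-mode equation is defined by $(q^2|z_c|^2-i\gamma)z_c=F_0$.

The two stationary charges will be related by a function $\Xi$ which does not depend on $L$. With $\kappa_\infty=\sqrt{V_0-E_\infty}$, $k_s=\sqrt{E_\infty-s}$ and $I_0=\|\varphi_{E_\infty}\|^2$, define

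$$W(s)=-\frac{d}{ds}\left[\frac1{\kappa_\infty-k_s\tan k_s\ell}+\frac1{\kappa_\infty+k_s\cot k_s\ell}\right],\qquad \Xi(s)=\left(\frac{s}{I_0W(s)}\right)^{1/3}. \tag{6}$$

It is increasing, and $1-\Xi(s)/s\asymp s^2$ for $0<s\le K$ (Appendix B).

### D. Results

The first theorem concerns packets of arbitrary shape, which may be detuned or chirped on the scale $\nu$.

**Theorem 1.** *Suppose that, for some $\nu,Z>0$,*

$$\|\mu\|+\nu^{-1}\|\dot\mu\|\le\nu Z\langle\nu t\rangle^{-3},\qquad \gamma+Z^2\le K\nu . \tag{7}$$

*If $L$ is large and $\varepsilon=L\nu$ is small enough, then for all $t\in\mathbb R$*

$$\big|Q-q|z|^2\big|\le C\sqrt\varepsilon\,Z^2,\qquad \|\psi-z\phi\|\le C\sqrt\varepsilon\,Z\min\big(\langle\nu t\rangle,\nu/\gamma\big).$$

*If moreover $\nu\le K\gamma$, then $\sup_t\|u-u_1\|_{L^2(\mathbb R)}\le C\sqrt\varepsilon\,Z$. Here $u_1$ has the same incoming wave as $u$ and solves the linear equation $i\partial_tu_1=Hu_1+e^{-iE_0t}q|z|^2z\phi$.*

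For a Gaussian packet with $\nu\asymp\gamma$ one can take $Z\asymp\|u\|_{L^2(\mathbb R)}$. The last estimate then gives the whole wave function with relative error $O(\sqrt{L\gamma})$.

The other two theorems concern Gaussian packets under the condition

$$s_*\le K,\qquad\text{and either}\quad s_*\le s_0\quad\text{or}\quad\gamma\le K\nu . \tag{8}$$

The constant $s_0>0$ depends only on $V_0$ and $\ell$. Thus every width is allowed for shifts up to $s_0$. If the packet lasts at most a bounded number of lifetimes, every bounded shift is allowed, even one that lifts the well above the barriers.

**Theorem 2.** *Assume (8) and put $\delta=\nu/(\gamma+s_*)+L\nu$. If $L$ is large and $\delta$ is small enough, then*

$$\sup_{t\in\mathbb R}\big(\|\psi-a\|+|z-z_c|\big)\le C\,\delta^{1/48}\sqrt{s_*}\,.$$

**Theorem 3.** *Consider any sequence of Gaussian packets and barriers satisfying (8), with $L\to\infty$ and $L/\sigma\to0$. Then*

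$$\frac{\sup_t\big|Q-q|z|^2\big|}{\sup_tQ}\to0\qquad\text{if and only if}\qquad s_*\to0 . \tag{9}$$

*Whether or not $s_*\to0$,*

$$\frac{\sup_t\big|\Xi(Q)-q|z|^2\big|}{\sup_tQ}\to0 . \tag{10}$$

We have not tried to optimize the exponents. We make no claim about the more elaborate Eq. (19) of [1], since Theorem 3 shows that the simplified equation already suffices in this limit.

## III. THE ENERGY INEQUALITY

Put $J(f)=\|f\|^2f$. For a function $Y(t)$ with values in $L^2(-\ell,\ell)$ let

$$GY=\chi v,\qquad v(t)=i\int_{-\infty}^te^{-i(t-t')(H-E_0)}Y(t')\,dt' .$$

With the convention $\hat Y(\omega)=\int e^{i\omega t}Y\,dt$, the causal operator $G$ is multiplication by $G(\omega)=\chi(H-E_0-\omega-i0)^{-1}\chi$. By Duhamel's formula, Eq. (1) is equivalent to

$$\psi=\mu-G\big(J(\psi)-V_0\mu\big). \tag{11}$$

The one-mode equation is obtained by keeping only the pole

$$G_1(\omega)=-\frac{\Pi}{\omega+i\gamma},\qquad \Pi f=(\phi,f)\phi .$$

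### A. The linear estimates

The following lemma is proved in Appendix A.

**Lemma 1.** *For large $L$ and all real $\omega$:*

*(i) $\|G(\omega)\|\le C(1+|\omega+i\gamma|^{-1})$.*

*(ii) $\mathcal P(\omega):=\omega\operatorname{Im}G+\gamma\operatorname{Re}G+C_0\gamma\ge0$, where $C_0$ depends only on $V_0$ and $\ell$.*

*(iii) $\operatorname{Im}(G-G_1)=B_1+B_2$, where $B_2=1_{\omega>1/L}\operatorname{Im}G$ satisfies $0\le B_2\le L\mathcal P+CL^2\gamma$, and*

$$\|B_1\|\le\frac{CL\gamma}{|\omega+i\gamma|},\qquad |(f,B_1f)|\le CL\gamma\|f\|\left(\frac{|(\phi,f)|}{|\omega+i\gamma|}+L\|f\|\right).$$

In particular $G$ is bounded on $L^2$ in time. It also maps $L^1$ to $L^\infty$ and commutes with $\partial_t$. For $T$ sufficiently negative, Eq. (11) is therefore solved by contraction among the functions with $\psi,\dot\psi\in L^2\cap L^\infty(-\infty,T)$. The nonlinearity in (1) is smooth on $L^2(\mathbb R)$ and the $L^2$ norm is conserved, so this solution extends to a global strong solution. This is the solution $u$ of Sec. II.

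Write $Y_T=1_{t<T}Y$. The spectrum of $H$ is absolutely continuous, and Stone's formula gives

$$(GY)(T)=\frac i\pi\int e^{-i\omega T}\operatorname{Im}G\;\hat Y_T\,d\omega, \tag{12}$$

$$\big(v(T),g(H-E_0)v(T)\big)_{L^2(\mathbb R)}=\frac1\pi\int g(\omega)\,(\hat Y_T,\operatorname{Im}G\,\hat Y_T)\,d\omega . \tag{13}$$

The integral (12) is understood weakly, and the same formula holds for $G_1$. From Lemma 1(i), and from (13) with $g=1$, we have on every half line $(-\infty,T)$

$$\|GY\|_2\le C\gamma^{-1}\|Y\|_2,\qquad \|GY\|_\infty\le C\gamma^{-1/2}\|Y\|_2 . \tag{14}$$

### B. The relative energy

Let $a(t)$ be a reference function, and put $w=\psi-a$, $b=\|a\|$, $\xi=\operatorname{Re}(a,w)$ and $y=\|w\|^2$. Define

$$\Phi=\tfrac14\|a+w\|^4-\tfrac14b^4-\operatorname{Re}(J(a),w)=\tfrac14(2\xi+y)^2+\tfrac12b^2y,\qquad j=J(a+w)-J(a).$$

The function $\Phi$ is convex in $w$, with gradient $j$. With absolute constants,

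$$\Phi\asymp b^2y+y^2,\qquad \operatorname{Re}(j,w)\ge\Phi,\qquad \|j\|^2\le C(b^2+y)\Phi . \tag{15}$$

Moreover $\dot\Phi=\operatorname{Re}(j,\dot w)+\mathcal T$, where $\mathcal T=(2\xi+y)\operatorname{Re}(\dot a,w)+y\operatorname{Re}(\dot a,a)$.

**Lemma 2.** *Suppose that $a,R,\rho\in W^{1,1}\cap W^{1,\infty}(\mathbb R)$ and*

$$w=R-GY,\qquad Y=j-\rho . \tag{16}$$

*Put $\mathcal S(T)=(2\pi)^{-1}\int(\hat Y_T,\mathcal P\hat Y_T)\,d\omega\ge0$. Then, with time integrals over $(-\infty,T)$,*

$$\begin{aligned}\Phi(T)+\gamma\!\int\!\Phi+\mathcal S(T)\le{}&\int\mathcal T+\|\rho(T)\|\,\|w(T)\|+\int(\|\dot\rho\|+\gamma\|\rho\|)\|w\|\\&+\int\|Y\|(\|\dot R\|+\gamma\|R\|)+C_0\gamma\!\int\!\|Y\|^2 .\end{aligned} \tag{17}$$

*Proof.* Since $j$ is cubic in $(a,w)$, we have $Y\in W^{1,1}(-\infty,T)$. Hence $v$ is a strong solution of $(H-E_0)v=i\dot v+Y$, and

$$\frac d{dt}\big(v,(H-E_0)v\big)_{L^2(\mathbb R)}=2\operatorname{Re}(Y,\chi\dot v).$$

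Using (13) with $g(\omega)=\omega$, Parseval's identity and causality, we find

$$\int\operatorname{Re}\big(Y,(\partial_t+\gamma)GY\big)\,dt=\mathcal S(T)-C_0\gamma\int\|Y\|^2dt .$$

On the left substitute $GY=R-w$, and write $Y=j-\rho$ in the term containing $w$. Integrate the term $(\rho,\dot w)$ by parts. The formula for $\dot\Phi$ and the inequality $\operatorname{Re}(j,w)\ge\Phi$ then give (17). ∎

## IV. SOLUTION AT MODERATE COUPLING

We prove Theorem 1. The pulse may be much shorter than the lifetime, so the charge must be followed long after its phase has ceased to be predictable. For this reason we estimate the balance of charge separately.

Equation (11) is (16) with $a=0$, $R=\mu$, $\rho=V_0\mu$ and $Y=J(\psi)-V_0\mu$. Define the exact resonant amplitude $\zeta$ by $\zeta\phi=-G_1Y$. Then

$$i\dot\zeta=-i\gamma\zeta+(\phi,Y),\qquad \psi=\zeta\phi+r,\qquad r=\mu-BY,\qquad B=G-G_1 . \tag{18}$$

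### A. A priori bounds

Let $Z_T=Z\langle\nu\min(T,0)\rangle^{-2}$ and $N=Z_T+\sup_{t\le T}\|\psi\|$. All time integrals and norms in this subsection refer to $(-\infty,T)$. By (7),

$$\|\mu\|_1\le CZ_T,\qquad \|\mu\|_\infty+\|\dot\mu\|_1\le C\nu Z_T .$$

Assume provisionally that $\|\psi\|^2\le K_1\nu$ up to time $T$, and denote by $C'$ constants which may depend on $K_1$. Then $\|Y\|_\infty\le C'\nu N$ and

$$\gamma\|Y\|_2^2\le C'\nu\,\gamma\!\int\!\Phi+C\nu^2Z_T^2 .$$

For small $\nu$ the first term can be absorbed in the left side of (17), where now $\mathcal T=0$. We obtain

$$\gamma\!\int\!\Phi+\mathcal S(T)\le C'\nu N^2,\qquad \gamma\|Y\|_2^2\le C'\nu^2N^2 . \tag{19}$$

Lemma 1(iii) now gives

$$\int(\hat Y_T,B_2\hat Y_T)\,d\omega\le C\big(L\mathcal S(T)+L^2\gamma\|Y\|_2^2\big)\le C'\varepsilon N^2 . \tag{20}$$

We estimate $BY$ by (12) and the Cauchy–Schwarz inequality. The part $B_1$ contributes at most $CL\sqrt\gamma\,\|Y\|_2$. For the part $B_2$ we use (20) and $\int(f,B_2f)\,d\omega\le\pi\|f\|^2$. Hence

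$$\|r\|_\infty\le C'\sqrt\varepsilon\,N . \tag{21}$$

Next put $\mathcal M(T)=|\zeta(T)|^2+2\gamma\int|\zeta|^2$. From (18) and $\operatorname{Im}(\psi,J(\psi))=0$ we get the balance of charge

$$\mathcal M(T)=-2\int\operatorname{Im}(\bar\zeta F)+\mathcal R(T), \tag{22}$$

$$\mathcal R(T)=-2\int\operatorname{Im}\big[(\mu,Y)+V_0(r,\mu)+(Y,BY)\big].$$

The first two terms of $\mathcal R$ are bounded by $C'\sqrt\varepsilon N^2$. The third equals $-\pi^{-1}\int(\hat Y_T,(B_1+B_2)\hat Y_T)\,d\omega$.

The function $(\phi,\hat Y_T)/(\omega+i\gamma)$ is the Fourier transform of $\zeta$ continued by free decay after time $T$. Its squared $L^2$ norm is therefore $\pi\mathcal M(T)/\gamma$. By Lemma 1(iii), (19) and (20),

$$|\mathcal R(T)|\le C'\big(\sqrt\varepsilon\,N^2+\varepsilon N\sqrt{\mathcal M(T)}\big). \tag{23}$$

Since $\|F\|_1\le CZ_T$, Eqs. (22) and (23) imply $\sup_{t\le T}\sqrt{\mathcal M}\le CZ_T+C'\varepsilon^{1/4}N$. Together with (21) this gives $N\le C_1Z_T$ for small $\varepsilon$, where $C_1$ does not depend on $K_1$. Choosing $K_1=2C_1^2K$, the provisional assumption holds for all $T$ by continuity. We have proved that, for all $t$,

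$$\|\psi(t)\|+|\zeta(t)|\le CZ_t,\qquad \|r(t)\|\le C\sqrt\varepsilon\,Z_t,\qquad |\mathcal R(t)|\le C\sqrt\varepsilon\,Z^2 . \tag{24}$$

### B. Comparison with the one-mode equation

The solution of (4) satisfies $|z(t)|\le\int_{-\infty}^t|F|\le CZ_t$. By (18) and (24), $\zeta$ solves (4) up to the remainder $(\phi,J(\psi)-J(\zeta\phi))=O(\sqrt\varepsilon Z_t^3)$.

Put $\Delta=|\zeta|^2-|z|^2$ and $X(t)=\sqrt\varepsilon Z^2+\sup_{t'\le t}|\Delta(t')|$. Subtracting the two equations,

$$i\partial_t(\zeta-z)=(q^2|\zeta|^2-i\gamma)(\zeta-z)+O(Z_tX).$$

The coefficient $q^2|\zeta|^2$ is real, so

$$|\zeta-z|(t)\le C\,\frac Z\nu\min\big(\langle\nu t\rangle,\nu/\gamma\big)X(t). \tag{25}$$

The function $z$ satisfies (22) with $\mathcal R=0$. Hence $\Delta+2\gamma\int_{-\infty}^t\Delta=\mathcal R_1$, where

$$\mathcal R_1=\mathcal R-2\int_{-\infty}^t\operatorname{Im}\big[(\bar\zeta-\bar z)F\big].$$

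Solving for $\Delta$ gives $|\Delta(t)|\le2\sup_{t'\le t}|\mathcal R_1(t')|$. By (7), (24) and (25),

$$X(T)\le C\sqrt\varepsilon Z^2+CZ^2\int_{-\infty}^T\langle\nu t\rangle^{-2}X(t)\,dt .$$

The kernel has integral $O(Z^2/\nu)=O(1)$, so Gronwall's lemma yields $X\le C\sqrt\varepsilon Z^2$. With (24) and (25) this proves the first two estimates of the theorem.

If $\nu\le K\gamma$, Eqs. (4), (14) and (19) give $\|\psi\|_2^2+\|z\|_2^2\le CZ^2/\nu\le C$. By unitarity,

$$\|u-u_1\|_{L^2(\mathbb R)}\le\|J(\psi)-J(z\phi)\|_1\le C\|\psi-z\phi\|_\infty\le C\sqrt\varepsilon Z .\qquad∎$$

## V. ADIABATIC CONDITION

We now prove Theorem 2, whose hypothesis $\nu\ll\gamma+s_*$ is the one under which Ref. [1] expects the fixed point to be followed. The reference function is the stationary state $a(t)$. We put

$$b_*=\sqrt{s_*},\qquad F_*=|\tau|\beta,\qquad \mathbf n=a/b,\qquad s=b^2,\qquad \bar s=q|z_c|^2 .$$

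The next lemma is proved in Appendix B.

**Lemma 3.** *Let $s_*\le K$.*

*(i) The function $b$ increases for $t<0$ and decreases for $t>0$. Also $\|\partial_t^na\|\le C\nu^nb_*\langle\nu t\rangle^{-3}$ for $n\le2$, and $\int\|\dot{\mathbf n}\|\,dt\le C$. The same properties hold for $z_c\phi$.*

*(ii) $|F_0(0)|\asymp F_*\asymp b_*(s_*+\gamma)$, $\ \bar s\asymp s$, and $\bar s/s=1+O(s+\gamma)$.*

*(iii) $\bar s-\Xi(s)\to0$ uniformly as $L\to\infty$.*

### A. The residual

Let $\tilde G(\omega)$ be the analogue of $G(\omega)$ for $\tilde H$. The resolvent identity gives $(1+V_0G)\tilde G=G$. With $Y_a=J(a)-V_0a$, the stationary equation reads $a=Ae_{V_0}-\tilde G(0)Y_a$. Regarding $\theta$ and $\theta\tilde G$ as Fourier multipliers in time, define

$$R=\mu-\theta\tilde GY_a-a=\mu_1-\big(\theta\tilde G-\tilde G(0)\big)Y_a,\qquad \rho=V_0R-(1-\theta)Y_a .$$

Applying $1+V_0G$ to the first expression for $R$ and comparing with (11), we obtain exactly (16).

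On the support of $\theta$, $\tilde G$ is smooth uniformly in $L$, with Hilbert–Schmidt values (Appendix B). The symbols $(\theta\tilde G-\tilde G(0))/\omega$ and $(1-\theta)/\omega$ are thus bounded in $H^1(d\omega)$, so their kernels are bounded in $L^1$. They act on $\dot Y_a$. By (5) and Lemma 3,

$$\|R\|_p+\|\rho\|_p+\nu^{-1}\big(\|\dot R\|_p+\|\dot\rho\|_p\big)\le C\delta F_*\nu^{-1/p},\qquad 1\le p\le\infty . \tag{26}$$

Note also that $\gamma\delta/\nu\le1+L\gamma\le2$.

We work on the maximal interval $(-\infty,T)$ on which $\|w\|\le\min(b_*,\sqrt{s_0})$. We show that $\|w\|\le C\delta^{1/48}b_*$ there. For small $\delta$ this forces $T=\infty$.

### B. Shift small compared with the width

Suppose $s_*\le c_1\gamma$, so that $F_*\le Cb_*\gamma$. Since $\|j\|\le12s_*\|w\|$, Eqs. (14) and (16) give

$$\|Y\|_2\le\|\rho\|_2+12s_*\big(\|R\|_2+C\gamma^{-1}\|Y\|_2\big).$$

We fix $c_1$ so small that the last term can be absorbed. Then $\|Y\|_2\le C\delta b_*\gamma\nu^{-1/2}$, and by (14)

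$$\|w\|_\infty\le C\delta b_*\big(\gamma+\sqrt{\gamma/\nu}\big)\le C\delta^{1/2}b_* .$$

### C. Shift comparable with or larger than the width

Suppose now $s_*>c_1\gamma$, so that $F_*\le Cb_*^3$. We estimate the right side of (17).

The terms with $\rho(T)$, $\dot\rho$ and $\dot R$ are $O(\delta b_*^4)$ by (26). By (15) and Young's inequality,

$$\gamma\|\rho\|\,\|w\|\le\tfrac14\gamma\Phi+C\gamma\|\rho\|^{4/3},$$

$$\gamma\|Y\|\,\|R\|+C_0\gamma\|Y\|^2\le C_2\gamma(b^2+\|w\|^2)\Phi+C\gamma\big(\|R\|^2+\|\rho\|^2\big),$$

where $C_2$ depends only on $C_0$. The terms without $\Phi$ have integral at most $C(\gamma/\nu)\delta^{4/3}b_*^4\le C\delta^{1/3}b_*^4$.

We choose $s_0=1/(4C_2)$. The term $C_2\gamma\|w\|^2\Phi$ is then absorbed by the damping, and so is $C_2\gamma b^2\Phi$ if $s_*\le s_0$. In the other case of (8) we keep the latter term and use $\int\gamma b^2dt\le C\gamma/\nu\le C$.

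It remains to treat $\mathcal T$. Writing $a=b\mathbf n$,

$$\mathcal T\le\frac{\dot b}{b}\,\Theta+\sqrt2\,\|\dot{\mathbf n}\|\,\Phi,\qquad \Theta=(2\xi+y)\xi+b^2y .$$

We need three properties of $\Theta$:

$$|\Theta|\le Cb\,\Phi^{3/4},\qquad \Theta\le3\Phi,\qquad \Theta\ge0\ \text{ if }\|w\|\le b . \tag{27}$$

The first follows from (15), and the third from $|\xi|\le b\|w\|$. For the second, $b^2y\ge\xi^2$ gives

$$3\Phi-\Theta=\xi^2+2\xi y+\tfrac34y^2+\tfrac12b^2y\ \ge\ \tfrac32\xi^2+2\xi y+\tfrac34y^2\ \ge\ 0 .$$

This inequality is the essential one. It lets the relative energy grow at most like $b^3$, whereas the energy of the reference state grows like $b^4$.

Collecting the estimates, there is a function $\Omega\ge0$ with $\int\Omega\,dt\le C$ such that

$$\Phi(t)\le U(t):=C\delta^{1/3}b_*^4+\int_{-\infty}^t\Big[\big(\dot b\,\Theta/b\big)_++\Omega\Phi\Big]dt' .$$

Put $U_1=U\exp(-\int_{-\infty}^t\Omega)$, so that $U_1\asymp U$. By (27):

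- at all times, $\frac{d}{dt}U_1^{1/4}\le C|\dot b|$;
- for $t<0$, $\dot U_1\le3(\dot b/b)U_1$;
- for $t>0$, $\dot U_1\le0$ as long as $\|w\|\le b$.

Let $t_1<0$ be the time at which $b=\delta^{1/12}b_*$. The first inequality gives $U_1\le C\delta^{1/3}b_*^4$ up to $t_1$. The second then gives $U_1\le C\delta^{1/12}b_*^4$ up to $t=0$.

By the third, this bound persists up to the first time $t_2\ge0$, if any, at which $\|w\|\ge b$. At that time $b(t_2)\le CU_1(t_2)^{1/4}$. Since $b$ decreases afterwards, the first inequality shows that $U_1$ can grow only by a bounded factor. Thus $\|w\|^4\le C\Phi\le C\delta^{1/12}b_*^4$, as claimed.

The estimate of $z-z_c$ is a special case of the same argument. Equation (4) is (16) for $w=(z-z_c)\phi$, with reference function $z_c\phi$, with $G_1$ in place of $G$, and with

$$R=0,\qquad \rho=(F-F_0+i\dot z_c)\,\phi/q .$$

The bounds (14) and (26) hold. Since $(\partial_t+\gamma)G_1=i\Pi$, Eq. (17) holds with $C_0=\mathcal S=0$. ∎

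## VI. RANGE OF VALIDITY AND OSCILLATIONS

*Proof of Theorem 3.* We have $L\nu\to0$. Passing to subsequences, we may assume that $s_*$ converges, and that either $\gamma+s_*\le C\nu$ or $\delta\to0$.

In the first case $s_*\to0$. By (5) and Lemma 3(ii), Theorem 1 applies with $Z=CF_*/\nu$ and a larger $K$. Multiplying (4) by $e^{-\nu^2t^2/2}$ and integrating gives

$$F_*\le C\big(\|z\|_\infty^2+\gamma+\nu\big)\|z\|_\infty\le C\nu\|z\|_\infty .$$

Hence $\|z\|_\infty\asymp Z$, and the ratio in (9) is $O(\sqrt{L\nu})$. Since $\sup Q\to0$ and $\Xi(s)/s\to1$ as $s\to0$, (10) follows too.

In the second case Theorem 2 gives $Q=s(t)+o(s_*)$ and $q|z|^2=\bar s(t)+o(s_*)$, uniformly in $t$. If $s_*\to0$, both ratios tend to zero by Lemma 3(ii). If $s_*\to s_\infty>0$, Lemma 3(iii) gives (10). Evaluating at $t=0$, the ratio in (9) then has lower limit at least $1-\Xi(s_\infty)/s_\infty>0$. ∎

Reference [1] explains heuristically why the oscillations found in [2] vanish for very long and very short packets. We can now prove this for Eq. (1), together with a third regime, that of strong coupling.

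**Corollary.** *In the setting of Theorem 3, suppose that $\nu/\gamma\to0$, or $s_*/\nu\to0$, or $s_*/\nu\to\infty$. Then $Q/\sup Q$ is uniformly asymptotic to a function with a single maximum.*

*On the other hand, for every $n$ there are positive values of $g_1=\gamma/\nu$ and $g_2=q|F_0(0)|\nu^{-3/2}$ for which $Q$ has at least $n$ local maxima for all large $L$. These are separated by dips whose relative depth does not tend to zero.*

*Proof.* When $\delta\to0$, the first statement follows from Theorem 2 and Lemma 3(i). Otherwise we may assume $\gamma\le C\nu$ and $s_*/\nu\to0$, so that Theorem 1 applies with $Z^2/\nu\to0$. The nonlinear phase $q^2\int_{-\infty}^t|z|^2$ is $O(Z^2\nu^{-1}\langle\nu t\rangle)$. Removing it from (4) gives

$$|z(t)|=\int_{-\infty}^te^{-\gamma(t-t')}|F_0(t')|\,dt'+o(Z).$$

This convolution is log-concave, so it has a single maximum.

For the second statement, measure time in units of $1/\nu$ and put $\hat z=qz/\sqrt\nu$. Up to a constant phase, and an error $O(L\nu)$ in $L^1$, Eq. (4) becomes

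$$i\hat z'=(|\hat z|^2-ig_1)\hat z-g_2e^{-t^2/2}.$$

Take first $g_1=0$ and $g_2$ small. Then $|\hat z|$ tends to $\sqrt{2\pi}\,g_2(1+O(g_2^2))\neq0$, and the derivative of $\arg\hat z$ has a negative limit. Hence $(|\hat z|^2)'=2g_2e^{-t^2/2}\operatorname{Im}\hat z$ changes sign infinitely often. Any finite number of the resulting maxima persists for small $g_1>0$ by continuous dependence. Theorem 1 transfers them to $Q$. ∎

Oscillations of finite relative size are thus confined to the window $s_*\asymp\nu\gtrsim\gamma$, where Theorem 1 identifies them with those of Eq. (4). For $s_*\gg\nu$ our estimates show that the oscillations are small but do not resolve their phase. The case $s_*>s_0$ with $\nu\ll\gamma$ is not covered.

## APPENDIX A: GREEN FUNCTION OF THE WELL

We prove Lemma 1. With $E=E_0+\omega$, the operator $G(\omega)$ is the inverse of $-\partial_x^2-E$ on $(-\ell,\ell)$ with boundary conditions $f'(\pm\ell)=\mp mf(\pm\ell)$. We fix $E_1\in(E_\infty,V_0)$ close to $V_0$.

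**Energies $E\le-1$.** Here $0\le G\le1$ and $\operatorname{Im}G=0$, so (i) and (ii) hold.

**Energies $-1\le E\le E_1$.** Put

$$\varphi^o_E=\frac{\sin kx}{\sqrt2\sin k\ell},\qquad d^o=m+k\cot k\ell .$$

Green's identity gives

$$G=G_D+\frac{\varphi_E\otimes\varphi_E}{d}+\frac{\varphi^o_E\otimes\varphi^o_E}{d^o}, \tag{A1}$$

where $G_D$ is the Dirichlet resolvent of the well. It is bounded and positive because $V_0<(\pi/2\ell)^2$.

By (2), $m-\kappa$ is exponentially small in $L$, and near $E_\infty$ so are its derivatives. Furthermore $\eta=-\operatorname{Im}m$ vanishes for $E\le0$, and

$$\eta(E)=\frac{k}{1+V_0\kappa^{-2}\sinh^2\kappa L},\qquad E>0 .$$

This function increases with $E$. It equals $h\gamma(1+O(L|\omega|))$ for $|\omega|\le1/L$. Consequently

$$|d^o|\ge c,\qquad \operatorname{Re}d=-h\omega+O(\omega^2),\qquad |d|\ge c|\omega+i\gamma| ,$$

which proves (i). The monotonicity of $\eta$ gives $\omega\eta\ge\omega h\gamma$ for both signs of $\omega$. Therefore

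$$\omega\operatorname{Im}\frac1d+\gamma\operatorname{Re}\frac1d=\frac{\omega\eta+\gamma\operatorname{Re}d}{|d|^2}\ge\gamma\,\frac{h\omega+\operatorname{Re}d}{|d|^2}\ge-C\gamma .$$

The same lower bound holds for $d^o$, and (ii) follows.

**Energies $E\ge E_1$.** Since $\omega>0$ and $\operatorname{Im}G\ge0$, it suffices to bound $G$ uniformly in $L$. Put

$$X_1=\cosh\kappa L,\quad X_2=\frac k\kappa\sinh\kappa L,\quad \lambda=\frac{\kappa^2}{k^2},\quad \mathsf c=\cos k\ell,\quad \mathsf s=\sin k\ell .$$

All these quantities are real, and $P=X_1-iX_2$, $Pm/k=\lambda X_2-iX_1$. On $[0,\ell]^2$ the even and odd parts of $G$ have the kernels

$$\frac{\cos(kx_<)\,f_+(x_>)}{kD_e},\qquad \frac{\sin(kx_<)\,f_+(x_>)}{kD_o},$$

where

$$f_+(x)=P\cos k(\ell-x)+\frac{Pm}k\sin k(\ell-x),\qquad D_e=\mathsf c\,\frac{Pm}k-\mathsf sP,\qquad D_o=\mathsf cP+\mathsf s\,\frac{Pm}k .$$

The real linear maps $(X_1,X_2)\mapsto D_e$ and $(X_1,X_2)\mapsto D_o$ have bounded coefficients. Their determinants are $\lambda\mathsf c^2-\mathsf s^2$ and $\lambda\mathsf s^2-\mathsf c^2$.

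These determinants do not depend on $L$. They are nonzero at $E=V_0$ because $0<\sqrt{V_0}\,\ell<\pi/2$, and their modulus is at least $|\lambda|$ for $E>V_0$. So they are bounded away from zero on $[E_1,\infty)$ if $E_1$ is close enough to $V_0$. Thus $|f_+|\le C\min(|D_e|,|D_o|)$, and both kernels are $O(1/k)$.

**Proof of (iii).** For $\omega>1/L$, (i) gives $\omega\operatorname{Im}G\le\mathcal P+CL\gamma$, which is the bound on $B_2$.

For $|\omega|>1/L$ we have $\|B_1\|\le C\gamma/\omega^2$. Indeed $B_1=-\gamma\Pi/(\omega^2+\gamma^2)$ for $\omega>1/L$, while for $\omega<-1/L$ we use (A1) and $\eta\le h\gamma$. This implies both bounds on $B_1$ in that range.

For $|\omega|\le1/L$ the odd part of $\operatorname{Im}G$ is $O(\gamma)$. The even part is

$$\frac{\eta}{|d|^2}\,\varphi_E\otimes\varphi_E=\frac{\gamma\,(1+O(L|\omega|))}{\omega^2+\gamma^2}\,\big(\phi+O(\omega)\big)\otimes\big(\phi+O(\omega)\big).$$

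Subtracting $\gamma\Pi/(\omega^2+\gamma^2)$ gives the two bounds. ∎

## APPENDIX B: STATIONARY STATES AND GAUSSIAN PACKETS

If the well is raised by $s\ge0$, formula (A1) remains valid with $E$ replaced by $E-s$ everywhere except in $m$. At $E=E_0$ we denote the resulting objects by $G_s$, $\varphi_s$, $\varphi_s^o$, $d_s$ and $d_s^o$.

A Wronskian computation shows that the scattering state satisfies $e'(\ell)+me(\ell)=0$ and $-e'(-\ell)+me(-\ell)=\tau$. Hence

$$e_s=\frac\tau{\sqrt2}\left(\frac{\varphi_s}{d_s}-\frac{\varphi^o_s}{d^o_s}\right),\qquad d_s=-ih\gamma+\int_0^s\|\varphi_{s'}\|^2ds',\qquad \partial_sd^o_s=\|\varphi_s^o\|^2 . \tag{B1}$$

By Green's identity,

$$\sqrt2\,s\,(\varphi_{E_0},e_s)=\tau+ih\gamma\,\big[e_s(\ell)+e_s(-\ell)\big]. \tag{B2}$$

**Proof of (5).** For $s=V_0$ both denominators in (B1) stay away from zero, and this remains true for $E$ in a fixed neighborhood of $E_0$. In that neighborhood $\tilde G$ and $\chi\tilde e(E)/\tau(E)$ have bounded derivatives of all orders, uniformly in $L$. By (2),

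$$|\partial_E^n\tau(E)|\le C_nL^ne^{CL|\omega|}|\tau| .$$

The substitution $k^2=E_0+\nu p$ gives

$$\mu(t)=\frac\beta{\sqrt{2\pi}}\int e^{-ip\nu t}\left[\frac{k_0}k\exp\left(-\frac{2k_0^2p^2}{(k+k_0)^2}\right)\theta(\nu p)\,\chi\tilde e(k^2)\right]dp .$$

The bracket differs from $e^{-p^2/2}e_{V_0}$ by $O(L\nu|\tau|)$ in every Schwartz seminorm. This proves (5).

**Proof of Lemma 3(i).** Equations (A1) and (B1) show that $\operatorname{Re}G_s\ge0$. Since $G_s$ is obtained from $G(0)$ by $G_s=G(0)(1+sG(0))^{-1}$, it follows that $\|sG_s\|\le1$. Also

$$\partial_se_s=-G_se_s,\qquad \partial_sG_s=-G_s^2 .$$

In particular $\|e_s\|$ is nonincreasing. The stationary equation is $A=b/\|e_{b^2}\|$, and

$$\frac{d\log A}{d\log b}=1+2s\operatorname{Re}(\mathbf n,G_s\mathbf n)\in[1,3].$$

So $a$ exists and is unique, $b$ increases with $A$, and $b(t)\le b_*e^{-\nu^2t^2/6}$. The same identities give $\|(A\partial_A)^na\|\le Cb$ for $n\le2$, whence the bounds on the time derivatives.

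Up to a constant phase, $\mathbf n$ is $e^{-i\arg d_s}$ times the normalization of $\varphi_s-d_s\varphi_s^o/d_s^o$. The second factor has a bounded $s$-derivative on $[0,K]$. The argument of $d_s$ is monotone and varies by at most $\pi/2$. Thus $\int\|\dot{\mathbf n}\|\,dt\le C$.

For $z_c\phi$ the same argument applies with $e_s$ replaced by a multiple of $\phi/(qs-i\gamma)$.

**Proof of Lemma 3(ii).** Equation (B2) with $s=V_0$ gives $F_0=\tau A(2h)^{-1/2}(1+O(\gamma))$. The two stationary charges satisfy

$$s=\frac{|\tau A|^2}2\left(\frac{\|\varphi_s\|^2}{|d_s|^2}+\frac{\|\varphi^o_s\|^2}{|d^o_s|^2}\right),\qquad \bar s\,(q^2\bar s^2+\gamma^2)=q|F_0|^2 . \tag{B3}$$

Since $|d_s|\asymp s+\gamma$, we get $s(s+\gamma)^2\asymp|\tau A|^2\asymp\bar s(\bar s+\gamma)^2$. This gives the two-sided bounds.

Further, $\|\varphi_s\|^2=qh(1+O(s))$ and $|d_s|^2=h^2(q^2s^2+\gamma^2)(1+O(s))$. Hence

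$$s\,(q^2s^2+\gamma^2)=q|F_0|^2\big(1+O(s+\gamma)\big),$$

and therefore $\bar s/s=1+O(s+\gamma)$.

**Proof of Lemma 3(iii) and properties of $\Xi$.** Let $L\to\infty$ with $s$ in a compact subset of $(0,K]$. By (B1) the bracket in (B3) tends to $W(s)$, and $qh\to I_0$. Thus $\bar s^3\to s/(I_0W(s))=\Xi(s)^3$. For small $s$, both $\bar s$ and $\Xi(s)$ are $O(s)$, so the convergence is uniform on $[0,K]$.

The function $W=\lim2\|e_s/\tau\|^2$ is nonincreasing, so $\Xi$ is increasing. By (B2), the component of $e_s$ along $\varphi_{E_0}$ contributes exactly $1/(I_0s^2)$ to $W$.

Let $W_1(s)$ be the contribution of the orthogonal component. It is bounded below because the odd part of $e_s/\tau$ does not vanish. It is bounded above because $\varphi_s-\varphi_{E_0}=O(s)$ and $|d_s|\ge cs$. Hence

$$\Xi(s)=s\,\big(1+I_0s^2W_1(s)\big)^{-1/3},\qquad W_1\asymp1\ \text{ on }(0,K],$$

which gives $1-\Xi(s)/s\asymp s^2$. ∎
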